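\documentclass[twocolumn,aps,prd,amsmath,amssymb,amsfonts]{revtex4-1}
\usepackage{bm}
\usepackage{slashed}

\newcommand*{\bcp}{\ensuremath{B_c^+}}
\newcommand*{\bsn}{\ensuremath{B_s^0}}
\newcommand*{\bn}{\ensuremath{B^0}}
\newcommand*{\ra}{\rightarrow}
\newcommand*{\as}{\alpha_s}
\newcommand*{\xb}{\bar x}
\newcommand*{\Tr}{\mathrm{Tr}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\bfr}{\mathcal{B}}
\newcommand*{\qs}{\slashed{q}}
\newcommand*{\ks}{\slashed{k}}
\newcommand*{\vs}{\slashed{v}}
\newcommand*{\ea}{\textit{et al.}}

\begin{document}

\title{Spectator scattering and the bottomness preserving decays
of the $\bm{B_c^+}$ meson}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the gluon exchange between the $\bar b$ quark and the emitted
meson, which has been missing from the QCD factorization amplitude of
$\bcp\ra\bsn\pi^+$. For an infinitely heavy $\bar b$ it vanishes, whatever
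the structure of the three mesons. We find the remainder in closed form in
two limits of QCD. Together with lattice form factors, this replaces the
meson dominance ratios of the other bottomness preserving decays to the
observed one. The electron and muon modes come out at $0.274\pm0.035$ and
$0.260\pm0.033$ instead of $0.392$ and $0.367$.
\end{abstract}

\maketitle

The decay $\bcp\ra\bsn\pi^+$, discovered by the LHCb collaboration in 2013
\cite{lhcb13}, has since been measured relative to $J/\psi\,\pi^+$
\cite{lhcb23} and is now used to normalize other channels \cite{lhcb25}.
To our knowledge it is still the only observed bottomness preserving (BP)
decay of the \bcp. Lichard \cite{lichard} predicted the other BP rates
relative to it in the meson dominance (MD) model \cite{md}. His ratios rest
on three assumptions: a single pole in the form factor, flavor SU(3), and a
light meson that escapes without interacting.

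The first two assumptions are no longer needed, because the form factors
have been computed on the lattice \cite{hpqcd} and applied to the
semileptonic modes \cite{hpqcd,cdl}. The third has been removed only in
part. A recent survey \cite{bvv} uses leading-order factorization and an
analogy with $D$ decays. Sun \ea~\cite{sun} included the gluons that join
the light meson to the $c$ and $s$ quarks, following Ref.~\cite{bbns}. They
dropped the gluon from the $\bar b$ spectator as soft and power suppressed.
However, the momentum of that gluon is of the order of the inverse size of
the \bcp, which is as large as the pion energy, so color transparency
\cite{bjorken} gives no reason to neglect it. The spectator diagrams have
been integrated numerically in the $k_T$ factorization model \cite{pqcd}.
For the $b$-quark decays $B_c\ra(\eta_c,J/\psi)\pi$ they are known
analytically at hard recoil \cite{qiao}.

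In this note we first prove a selection rule that removes the Coulomb part
of the spectator exchange. We then calculate what remains, both for slow
quarks with arbitrary wave functions and for hard recoil with arbitrary
quark masses. This completes the one-gluon correction to
$\bcp\ra\bsn\pi^+$ in these two limits. Finally we redo the ratios of
Ref.~\cite{lichard}.

The decay is induced by
\begin{equation}
\mathcal{H}=\frac{G_F}{\sqrt2}V_{cs}^*V_{ud}
\left[\Big(C_1+\frac{C_2}{3}\Big)J^\mu j_\mu+2C_2J^{a\mu}j^a_\mu\right],
\end{equation}
where $J_\mu=\bar s\Gamma_\mu c$, $j_\mu=\bar u\Gamma_\mu d$, and
$\Gamma_\mu=\gamma_\mu(1-\gamma_5)$. The index $a$ marks an inserted color
generator $T^a$. Let $M$ and $M'$ be the masses of the \bcp\ and \bsn,
$\Delta=M-M'$, and $\lambda(t)=[(M+M')^2-t](\Delta^2-t)$. For a light
pseudoscalar meson $P$ we write
\begin{multline}
\label{twobody}
\Gamma(\bcp\ra\bsn P)=\frac{G_F^2|V_{cs}|^2Z_P}{32\pi M^3}\,
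|a_P|^2f_0^2(m_P^2)\\
\times(M^2-M'^2)^2\lambda^{1/2}(m_P^2).
\end{multline}
Here $f_0$ and $f_+$ are the usual $B_c\ra B_s$ form factors, and
$Z_P=|f_PV_P|^2$ combines the decay constant of $P$ with its CKM element,
as in Ref.~\cite{lichard}. The MD model amounts to $a_P=1$, a constant
$f_0$, and a $D_s^*$ pole in $f_+$.

The four quark flavors in $\mathcal H$ are different, so $\bsn\pi^+$ has no
penguin or annihilation amplitude. A single gluon that leaves the emitted
pair must end on $c$, $s$, or $\bar b$, and only the octet operator
contributes. Therefore
\begin{equation}
\label{ap}
a_P=C_1+\frac{C_2}{3}\left[1+\frac{C_F\as}{4\pi}\mathcal{V}_P
+\delta_P\right],
\end{equation}
with $C_F=4/3$. The vertex term $\mathcal{V}_P$ is known \cite{bbns,sun}.
The spectator term $\delta_P$ is the quantity we want. Its color factor is
$2C_2\sum_{ab}[\mathrm{tr}(T^aT^b)/3]^2=(C_2/3)C_F$. Once $C_2/3$ is taken
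out, the gluon thus has the same color factor as the one that binds the
\bcp.

Let $P$ have momentum $q$, and energy $E$ in the \bcp\ rest frame. At
leading twist $q^2=0$, and the quark and antiquark carry $xq$ and
$\xb q=(1-x)q$ with an amplitude $\phi(x)$ of unit integral. Without a
gluon the pair supplies the factor
$\frac14\Tr(\qs\gamma_5\Gamma_\mu)=q_\mu$. If it absorbs a gluon with
momentum $k$ and index $\alpha$, this factor becomes
\begin{multline}
\label{ldef}
L^\alpha_\mu=\frac14\int_0^1\!dx\,\phi(x)\,\Tr\bigg\{\qs\gamma_5\bigg[
\frac{\gamma^\alpha(x\qs-\ks)\Gamma_\mu}{D(x)}\\
+\frac{\Gamma_\mu(\ks-\xb\qs)\gamma^\alpha}{D(\xb)}\bigg]\bigg\},
\end{multline}
where $D(x)=k^2-2x\,q\!\cdot\!k+i0$. We take the traces and exchange $x$
with $\xb$ in the second term. With $\phi_\pm(x)=\phi(x)\pm\phi(\xb)$,
\begin{align}
\label{kernel}
L^\alpha_\mu&=\int_0^1\frac{dx}{D(x)}
\left[\phi_-(x)S^\alpha_\mu+\phi_+(x)\cE^\alpha_\mu\right],\\
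S^\alpha_\mu&=2xq^\alpha q_\mu-q^\alpha k_\mu-k^\alpha q_\mu
+(q\!\cdot\!k)\,\delta^\alpha_\mu,\nonumber\\
\cE^\alpha_\mu&=\tfrac14\Tr(\qs\gamma^\alpha\ks\gamma_\mu\gamma_5).\nonumber
\end{align}
We have not expanded in $k$; the soft limit was studied in
Refs.~\cite{blok,bbns}. Direct contraction gives $q_\alpha L^\alpha_\mu=0$.
Also $k_\alpha L^\alpha_\mu=0$, because $k_\alpha S^\alpha_\mu=-D(x)q_\mu$
and $\phi_-$ integrates to zero. The spectator term is therefore gauge
invariant by itself.

For the pion $\phi_-=0$, and only the Levi-Civita structure $\cE$ is left.
In the isospin limit this is true beyond leading twist. The color-contracted
product of $j^a_\mu$ and the gluon field has negative $G$ parity for the
vector part of $j^a_\mu$ and positive $G$ parity for the axial part. Only
the vector part can therefore create a pion. In a covariant gauge, Lorentz
invariance and parity then make the amplitude a scalar function times
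$\cE^\alpha_\mu$.

This leads to the selection rule. \emph{For $m_b\ra\infty$, the exchange of
a single gluon between the $\bar b$ and the emitted pair does not contribute
to $\bcp\ra\bsn\pi^+$. This holds at every gluon momentum, for any $m_c$
and $m_s$, and for any internal structure of the mesons.}

To prove it, put the $\bar b$ at the origin. It stays there, both heavy
mesons have four-velocity $v=(1,\bm 0)$, and the gluon couples to the
$\bar b$ through $v_\alpha$. The heavy side of the diagram is the matrix
element, between two $0^-$ states, of $J^{a\mu}$ at a point $\bm r$ and of
the color charge of the $\bar b$ at some time. It depends on no spatial
vector other than $\bm r$. By rotation and reflection symmetry its axial
part vanishes, and the spatial components of its vector part point along
$\bm r$. The current carries away the momentum $q-k$, so the Fourier
transform $W^\mu$ of this matrix element is a combination of $v^\mu$ and
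$(q-k)^\mu$. The diagram is proportional to $v_\alpha\cE^\alpha_\mu W^\mu$,
that is, to the determinant of $q$, $v$, $k$, and $W$. These four vectors
are linearly dependent, which proves the rule.

The rule says nothing about the exchange of two or more gluons. At the
one-gluon level it leaves a term of order $1/m_b$ and, for the kaon, a term
proportional to $\phi_-$. We now calculate both.

Consider first slow $c$, $s$, and $\bar b$ quarks in spin-singlet $S$ waves
$\psi_c(r)$ and $\psi_s(r)$. We take $E$ comparable to the inverse radius of
these states, and large compared with their binding energies and with
$\Lambda_{\rm QCD}$. Let $\bm q$ point along $z$, and put $\eta=m_b/M'$ and
\[
F(\bm p)=\int d^3r\,e^{-i\bm p\cdot\bm r}\psi_s(r)\psi_c(r).
\]
The factorizable amplitude is $EF(\eta\bm q)$. The energy given up by the
$\bar b$ is negligible next to $E$, so the pair moves in the static field of
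its color charge and magnetic moment,
\[
\cA^0=-\frac{4\pi C_F\as}{\bm k^2},\qquad
\bm{\cA}=\frac{i\bm k\times\bm\sigma_b}{2m_b}\,\cA^0 .
\]
The relative momentum in the heavy meson changes by $\bm k-\eta\bm q$. Hence
\begin{equation}
\label{master}
\delta_P=\int\frac{d^3k}{(2\pi)^3}\,
\frac{F(\eta\bm q-\bm k)}{E\,F(\eta\bm q)}\;
\cA_\alpha L^\alpha_\mu\hat J^\mu ,
\end{equation}
where $\hat J^\mu=(1,-\bm\sigma)$ is the nonrelativistic $V-A$ current and
the spin matrices are taken between singlets.

For the pion, Eq.~\eqref{master} is complete through first order in the
quark velocities. The vector part of $J^\mu$ cannot contribute together with
$\cE$, since no pseudoscalar can be built from the external momenta. The
axial part is linear in $\bm\sigma$ through that order. It survives between
singlets only if it meets $\bm\sigma_b$, which first appears in the magnetic
moment. For $\phi_-\neq0$ we keep the $S$ term at zeroth order in the
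velocities.

Between singlets $\sigma^i\sigma_b^j\ra-\delta^{ij}$, so the two structures
give
\begin{align*}
\cA_\alpha\cE^\alpha_\mu\hat J^\mu
&\ra-iE\,\bm{\cA}\cdot(\bm k\times\bm\sigma)
\ra-\frac{E\bm k^2}{m_b}\,\cA^0,\\
\cA_\alpha S^\alpha_\mu\hat J^\mu&\ra E\,(2xE-k_z)\,\cA^0 .
\end{align*}
We call their contributions $\delta_M$ and $\delta_C$, so that
$\delta_P=\delta_M+\delta_C$. With $\omega=xE$ and $\xi=r+z$, the required
integrals are
\[
\int\frac{d^3k}{(2\pi)^3}\frac{4\pi e^{i\bm k\cdot\bm r}}{D(x)}
=-\frac{e^{i\omega\xi}}{r}
\]
and, for a gluon mass $m_g\ra0$,
\begin{multline*}
U=\int\frac{d^3k}{(2\pi)^3}
\frac{4\pi e^{i\bm k\cdot\bm r}}{(\bm k^2+m_g^2)D(x)}\\
=\frac{1}{2i\omega}\left[\ln\frac{2\omega}{im_g}
+\int_0^{\omega\xi}\!dy\,\frac{e^{iy}-1}{y}\right].
\end{multline*}
The first is the outgoing Helmholtz Green function times $e^{i\omega z}$.
The second is the first-order Coulomb wave. It is the outgoing solution of
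$(\nabla^2-2i\omega\partial_z)U=1/r$, which for a function of $\xi$ reads
$(\xi U')'-i\omega\xi U'=1/2$. Its constant is fixed by
$U(0)=-\int_0^\infty dr\,e^{(i\omega-m_g)r}\sin(\omega r)/(\omega r)$.
In $(2\omega+i\partial_z)U$ the term with $m_g$ is independent of $x$, and
it drops out against $\phi_-$.

Denote by $\langle\dots\rangle$ the average over $\bm r$ with the weight
$e^{-i\eta Ez}\psi_s\psi_c/F(\eta\bm q)$. For arbitrary wave functions we
then obtain
\begin{equation}
\label{dm}
\delta_M=-\frac{C_F\as}{m_b}\int_0^1\!dx\,\phi_+(x)
\left\langle\frac{e^{ixE\xi}}{r}\right\rangle
\end{equation}
and
\begin{multline}
\label{dc}
\delta_C=iC_F\as\int_0^1\!dx\,\phi_-(x)\bigg\langle\ln x
+i\,\frac{e^{ixE\xi}-1}{2xEr}\\
+\int_0^x\!dy\,\frac{e^{iyE\xi}-1}{y}\bigg\rangle .
\end{multline}

The averages are elementary if $\psi_s\psi_c\propto e^{-\beta r}$, which is
exact for Coulombic bound states. Define
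\[
\kappa=\eta E,\qquad \zeta=\frac{\kappa-i\beta}{2E},\qquad
\nu=\frac{\kappa^2+\beta^2}{2\beta}.
\]
As in the theory of bremsstrahlung \cite{nordsieck}, the basic integral has
a denominator linear in $x$:
\[
\int\frac{d^3r}{r}\,e^{-\beta r-i\kappa z+ixE\xi}
=\frac{4\pi}{\kappa^2+\beta^2}\,\frac{\zeta}{\zeta-x}.
\]
This integral and its derivative with respect to $\beta$ give
\begin{align*}
\left\langle e^{ixE\xi}/r\right\rangle&=\frac{\nu\zeta}{\zeta-x},\\
\left\langle e^{ixE\xi}\right\rangle
&=\frac{\zeta}{\zeta-x}-\frac{i\nu x}{2E(\zeta-x)^2}.
\end{align*}
In Eq.~\eqref{dc} the terms with $\nu$ add up to a constant and drop out.
The result is
\begin{multline}
\label{closed}
\delta_P=C_F\as\int_0^1\!dx\bigg[-\frac{\nu}{m_b}\,
\frac{\phi_+(x)}{1-x/\zeta}\\
+i\phi_-(x)\ln\frac{x}{1-x/\zeta}\bigg].
\end{multline}
In particular $\delta_\pi=2C_F\as\nu\,\zeta H(\zeta)/m_b$, where
$H(\zeta)=\int_0^1dx\,\phi(x)/(x-\zeta)$. For $\phi=6x\xb$,
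\begin{equation}
\label{hasym}
H(\zeta)=3-6\zeta+6\zeta(1-\zeta)\ln(1-1/\zeta).
\end{equation}

The second limit is that of hard recoil, in which $E$ is much larger than
the internal momenta. The quark masses are now arbitrary, and the $s$ quark
may be light. At leading power $M=m_b+m_c$ and $M'=m_b+m_s$, and the quarks
move with the four-velocities $v$ and $v'$ of their mesons. The form factor
itself now requires a gluon from the $\bar b$, which ends on $c$ or $s$.
These two diagrams and the two spectator diagrams share the gluon momentum
$k=m_b(v-v')=\eta(q-\Delta v)$. With $\rho=M'/M$ and
$x_0=\eta\rho/(1+\rho)$ we have
\begin{gather*}
2E=\Delta(1+\rho),\quad v'\!\cdot\!q=E/\rho,\quad
2v\!\cdot\!v'=\rho+1/\rho,\\
D(x)=\eta\Delta^2(1+\rho)(x-x_0)+i0 .
\end{gather*}
Apart from a common factor, which contains $\as$, the gluon propagator, and
the decay constants, every diagram equals
\[
T[O]=\Tr\left[(1-\vs')\gamma_5\,O^\alpha(1+\vs)\gamma_5\gamma_\alpha\right],
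\]
where $O^\alpha$ is the matrix on the $c\ra s$ line.

In the factorizable diagrams the $c$ and $s$ propagators have the
denominators $-\eta\Delta^2$ and $-\rho\eta\Delta^2$, so
\begin{multline*}
-\eta\Delta^2O_f^\alpha=\qs(1-\gamma_5)(m_c+m_s\vs')\gamma^\alpha\\
+\rho^{-1}\gamma^\alpha(m_c\vs+m_s)\qs(1-\gamma_5).
\end{multline*}
Each of the two terms on the right gives $T=-8E\tilde m/\rho$, where
$\tilde m=(2-\rho)m_c+(2-1/\rho)m_s$.

In the spectator diagrams $O_s^\alpha=L^\alpha_\mu\Gamma^\mu$. The index
$\alpha$ is transverse to $q$ and $k$, and hence to $v$ and $v'$. We apply
to Eq.~\eqref{ldef} the identity
$\frac14\Tr(X\Gamma_\mu)\Gamma^\mu=X^R(1-\gamma_5)$, in which $X$ is an odd
string of Dirac matrices and $X^R$ is its reverse. This gives
\[
O_s^\alpha=\frac{\gamma_\perp^\alpha
(\bar H\,\qs\vs-H\,\vs\qs)(1-\gamma_5)}{\Delta(1+\rho)} .
\]
Here $H=H(x_0-i0)$, and $\bar H$ is the same integral with $\phi(\xb)$. The
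remaining traces are
\begin{align*}
T[\gamma_\perp\qs\vs(1-\gamma_5)]&=8E(1-\rho)/\rho,\\
T[\gamma_\perp\vs\qs(1-\gamma_5)]&=-8E(1-\rho).
\end{align*}
The ratio $T[O_s]/T[O_f]$ is therefore
\begin{equation}
\label{hard}
\delta_P=\frac{\eta\Delta(1-\rho)}{2\tilde m}\;
\frac{\rho H+\bar H}{1+\rho}.
\end{equation}

Equation \eqref{hard} contains neither $\as$ nor a power of
$\Lambda_{\rm QCD}$. When both heavy masses grow at a fixed ratio,
spectator scattering is thus a leading effect, and the power suppression
assumed in Ref.~\cite{sun} does not hold. It is small only through
$1-\rho=\Delta/M$, as the selection rule requires. For $m_s=0$, the
physical $\rho$, and $\phi=6x\xb$, we get $\delta_\pi=0.03-0.30i$.

There are two further checks. First, the two limits overlap for Coulombic
states with $\beta\ll E\ll m$, where $m_c\approx m_s\approx m$ and
$\beta=2C_F\as\eta m$. There Eqs.~\eqref{closed} and \eqref{hard} both
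reduce to $\delta_\pi=\eta E^2H(\eta/2-i0)/(4mM)$. Second, the substitution
$(m_c,m_s,m_b)\ra(1,w,w)$ turns our process into $B_c\ra\eta_c\pi$, with $w$
the charm to bottom mass ratio. The weight of $\phi(x)$ in Eq.~\eqref{hard}
becomes
\[
\frac{(1-w)^2(1+3w)(x+w\xb)}{2(3+2w+3w^2)\,d(x)\,d(\xb)},
\]
where $d(x)=(1+3w)x-w$. This agrees with
$6\langle Q_8\rangle/\langle Q_0\rangle$ from Eq.~(9) of Ref.~\cite{qiao},
whose $x$ is our $\xb$.

\begin{table}[b]
\caption{Lattice form factors \cite{hpqcd} at the ends of the physical
region, as quoted in Ref.~\cite{choi}.}
\label{tab:ff}
\begin{tabular}{lccc}
Transition & $f_+(0)=f_0(0)$ & $f_0(\Delta^2)$ & $f_+(\Delta^2)$\\
\hline
$B_c\ra B_s$ & $0.621(10)$ & $0.817(11)$ & $0.911(18)$\\
$B_c\ra B$   & $0.555(16)$ & $0.756(16)$ & not used
\end{tabular}
\end{table}

The form factors in Table~\ref{tab:ff} tell us which limit is closer to
nature. We use $M=6.2745$~GeV, $M'=5.3669$~GeV, and a constituent mass
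$m_s=0.5$~GeV. Then $m_b=4.87$~GeV, $\eta=0.907$, and $E=0.842$~GeV. Between
maximum and zero recoil the overlap $F$ grows by the factor
$(1+\kappa^2/\beta^2)^2$. The growth of $f_+$ gives $\beta/\kappa=2.2$, and
that of $f_0$ gives $2.6$. The recoil is clearly not hard, so we use
Eq.~\eqref{closed} with $\beta/\kappa=2.4$. This means $\nu=1.075$~GeV and
$\zeta=0.453-1.088i$. Equation \eqref{hasym} gives $H=0.035-0.882i$, and
\begin{equation}
\label{dnum}
\delta_\pi=-(0.556+0.258i)\,\as .
\end{equation}

This value is not very sensitive to the shapes we chose. A second
Gegenbauer moment of $0.25$ in $\phi$ changes it by $2\%$. At small $E$,
Eq.~\eqref{dm} is proportional to $\langle1/r\rangle+iE/2$, and a Gaussian
with the same form factor slope has $\langle1/r\rangle$ smaller by $20\%$.
Since the real $s$ quark is not slow, we assign to Eq.~\eqref{dnum} an error
of $50\%$.

Without $\delta_\pi$, Ref.~\cite{sun} finds $a_\pi=1.216+0.068i$ at the
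scale $\mu=1.275$~GeV. At $0.8$ and $1.2$ times this scale the values are
$1.270+0.096i$ and $1.184+0.054i$. They assume a massless $s$ quark; a
constituent mass changes $\mathcal{V}_\pi$ by about a tenth \cite{bbns}, and
$a_\pi$ by about $0.01$. Because $\mathrm{Im}\,\mathcal{V}_\pi=-3\pi$, the
quoted imaginary parts equal $-\as C_2/3$, which is just the factor needed
to add Eq.~\eqref{dnum}. We obtain
\begin{equation}
\label{anum}
a_\pi=1.254+0.086i,\qquad |a_\pi|=1.26\pm0.08 .
\end{equation}
The error is dominated by the scale variation. The spectator raises the
width of the observed decay by about $6\%$.

We can now form the branching ratios. For the $K^+$ we take
$\phi=6x\xb[1+3\alpha_1(2x-1)]$ with $\alpha_1=-0.06$ \cite{sun}. Equation
\eqref{closed} gives $\delta_C=C_F\as\alpha_1(-0.54+1.48i)$, with no
suppression by $1/m_b$. The vertex term contains
$(11/2-3\pi i)\alpha_1$ \cite{sun}, which adds $C_F\as\alpha_1(0.44-0.75i)$
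to the bracket in Eq.~\eqref{ap}. The real parts nearly cancel, and
$|a_K/a_\pi|=1$ within $10^{-3}$ at this order. We interpolate $\ln f_0$ and
$\ln f_+$ linearly in $t$, and take $Z_\pi=1.6158\times10^4$~MeV$^2$ and
$Z_K=1.2307\times10^3$~MeV$^2$ from Ref.~\cite{lichard}. Then
\begin{multline*}
\frac{\bfr(\bsn K^+)}{\bfr(\bsn\pi^+)}=\frac{Z_K}{Z_\pi}
\sqrt{\frac{\lambda(m_K^2)}{\lambda(m_\pi^2)}}\;
\frac{f_0^2(m_K^2)}{f_0^2(m_\pi^2)}\\
=0.0646\times1.16=0.075\pm0.006 .
\end{multline*}
The form factors contribute $0.001$ to the error. The rest allows the
one-gluon correction to differ by $m_K^2/E^2\approx30\%$ between the two
modes. In Cabibbo suppressed modes we neglect the penguin amplitude, whose
leading part cancels between $d$ and $s$ loops of equal mass.

The semileptonic width is
\begin{multline}
\label{sl}
\frac{d\Gamma}{dt}=\frac{G_F^2|V_{cs}|^2\lambda^{1/2}}{192\pi^3M^3}
\Big(1-\frac{m_\ell^2}{t}\Big)^2
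\bigg[\Big(1+\frac{m_\ell^2}{2t}\Big)\lambda f_+^2\\
+\frac{3m_\ell^2}{2t}(M^2-M'^2)^2f_0^2\bigg].
\end{multline}
Put $u=t/\Delta^2$ and $u_0=m_\ell^2/\Delta^2$. Let $A(u)$ and $B(u)$ be
$\lambda^{3/2}f_+^2$ and $\lambda^{1/2}f_0^2$, each normalized to one at
$u=0$. Integrating Eq.~\eqref{sl} and dividing by Eq.~\eqref{twobody}, we
find
\[
R_\ell\equiv\frac{\bfr(\bsn\ell^+\nu_\ell)}{\bfr(\bsn\pi^+)}
=\frac{\Delta^2I_\ell}{6\pi^2Z_\pi|a_\pi|^2B(m_\pi^2/\Delta^2)},
\]
where, up to terms of order $u_0^2\ln u_0$,
\[
I_\ell=\int_0^1\!A\,du-3u_0+\frac{3u_0}{2}\int_0^1\frac{B-A}{u}\,du .
\]
When the form factors are expanded in $u$, the integrals become rapidly
converging series of Euler beta functions. They give $I_e=0.503$ and
$I_\mu=0.478$. With this $I_e$ our interpolation reproduces the lattice
width $\Gamma/|V_{cs}|^2=1.738(55)\times10^{-11}$~MeV \cite{hpqcd,flag} to
$0.4\%$. Thus
\begin{align}
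R_e&=0.433(7)/|a_\pi|^2=0.274\pm0.035,\\
R_\mu&=0.411(7)/|a_\pi|^2=0.260\pm0.033 .
\end{align}

For the modes with a \bn\ we use $|V_{cd}/V_{cs}|^2=0.0533$ and the same
$a_\pi$, with the same allowance for flavor breaking as above. In
Eq.~\eqref{twobody} the kinematic factors give $1.290$ and the form factors
$0.798$, so
\[
\frac{\bfr(\bn\pi^+)}{\bfr(\bsn\pi^+)}=0.055\pm0.006 .
\]
The $\bn e^+\nu_e$ mode follows from $R_e$ and from the lattice value
$0.759(44)$ for the ratio of the \bsn\ and \bn\ semileptonic widths with the
CKM factors removed \cite{hpqcd}.

Spectator scattering matters most in the color suppressed decay
$\bcp\ra B^+\bar K^0$, which was not treated in Ref.~\cite{lichard}. Here
$C_1$ and $C_2$ change places in Eq.~\eqref{ap}, and $Z_P=|f_KV_{ud}|^2$.
With Eq.~\eqref{dnum} the coefficient $-0.361-0.173i$ of Ref.~\cite{sun}
becomes $-0.457-0.218i$. The width grows by $60\%$, although the scale
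dependence is large. All the ratios are collected in Table~\ref{tab:res}.

\begin{table}[t]
\caption{Branching ratios to $\bcp\ra\bsn\pi^+$. The column $\delta_P=0$
shows what follows from earlier results alone, namely the coefficients of
Ref.~\cite{sun} and the form factors of Ref.~\cite{hpqcd}.}
\label{tab:res}
\begin{tabular}{lccc}
Final state & MD \cite{lichard} & $\delta_P=0$ & This work\\
\hline
$\bsn K^+$          & $0.0647$      & $0.075$ & $0.075(6)$\\
$\bsn e^+\nu_e$     & $0.392$       & $0.292$ & $0.274(35)$\\
$\bsn\mu^+\nu_\mu$  & $0.367$       & $0.277$ & $0.260(33)$\\
$\bn\pi^+$          & $\approx0.07$ & $0.055$ & $0.055(6)$\\
$\bn e^+\nu_e$      &               & $0.020$ & $0.019(3)$\\
$B^+\bar K^0$       &               & $0.16$  & $0.24(11)$
\end{tabular}
\end{table}

An indirect test is already possible. LHCb measured
$\bfr(\bsn\pi^+)/\bfr(J/\psi\,\pi^+)=91\pm13$ \cite{lhcb23} and
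$\bfr(J/\psi\,\pi^+)/\bfr(J/\psi\,\mu^+\nu_\mu)=0.0469(54)$ \cite{lhcb14}.
With the lattice result $\bfr(J/\psi\,\mu^+\nu_\mu)=0.0150(15)$ \cite{jpsi},
these give $\bfr(\bsn\pi^+)=(6.4\pm1.3)\%$. A determination from production
fractions gives $(8.2\pm2.3)\%$ \cite{bvv}. For $|V_{cs}|=0.9735$ and a
lifetime of $0.510$~ps, Eq.~\eqref{anum} predicts $(4.7\pm0.6)\%$, which is
$1.2$ standard deviations below the first value. The MD ratio, combined with
the lattice semileptonic width, gives $3.3\%$, which is $2.4$ standard
deviations below it.

The selection rule and Eqs.~\eqref{dm}--\eqref{hard} hold in the limits
stated. Their use at $E=0.84$~GeV is an approximation. We have not
calculated the corrections of order $\as^2$ and $\Lambda_{\rm QCD}/E$ or the
electromagnetic ones, and our theoretical errors are estimates rather than
bounds. They exceed the errors of Ref.~\cite{lichard}, which include no
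model uncertainty. They also exceed the shifts caused by $\delta_P$, so
isolating that term in data will require the next order.

In summary, the Coulomb field of the $\bar b$ drops out of
$\bcp\ra\bsn\pi^+$ by symmetry at the one-gluon level, and its
chromomagnetic field gives a calculable enhancement. With this term
included, each semileptonic decay to \bsn\ amounts to a little over a
quarter of the observed mode, about $30\%$ less than in the MD model. The
decay $\bcp\ra B^+\bar K^0$ should be about as frequent.

\end{document}
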